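\documentclass[a4paper]{amsart}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\renewcommand{\P}{\mathbb P}
\DeclareMathOperator{\hgt}{ht}

\numberwithin{equation}{section}
\newtheorem*{theo*}{Theorem}
\newtheorem*{prob*}{Problem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{dfn}[equation]{Definition}

\begin{document}

\title[Comessatti's theorem for toric varieties]{Every orientable real
component of a smooth projective toric variety has zero simplicial volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be an orientable real component of a smooth projective toric
variety of any dimension, or of a toric fibration over an arbitrary
smooth projective base. We show that the simplicial volume of $M$
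vanishes. For the standard real structure, a finite covering of $M$ is
obtained from a product $S^k\times N$ by surgeries of codimension at
least $3$. In particular, $M$ has no hyperbolic connected summand. The
vanishing fails in every dimension $\geq2$ if $M$ is allowed to be
nonorientable, or the variety to have isolated singularities.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Nash and Tognoli, the real locus of a smooth projective
variety can be any closed manifold~\cite{Na52,To73}. Nash expected that
the variety could be taken to be rational if the manifold is connected.
This is not so, and one would like to know what restrictions rational
curves impose on the topology of a real locus. We call a connected
component of $X(\R)$ a \emph{real component} of $X$. For surfaces, the
restriction is classical.

\begin{theo*}[Comessatti 1914~\cite{Co14}]
An orientable real component of a smooth projective geometrically
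rational surface has genus at most $1$.
\end{theo*}

In higher dimension there are two main results. The first comes from
the minimal model program, the second from symplectic field theory.

\begin{theo*}[Koll\'ar~\cite{Ko99,Ko01}]
Let $X$ be a smooth projective uniruled threefold with orientable real
locus. Up to summands $\P^3(\R)$ and $S^1\times S^2$, and up to finitely
many exceptions, a real component of $X$ is Seifert fibered, a connected
sum of lens spaces, or covered by a torus bundle over the circle.
\end{theo*}

\begin{theo*}[Eliashberg, Viterbo, see~\cite{Kh02}]
No real component of a smooth projective uniruled variety of dimension
at least $3$ carries a metric of negative sectional curvature.
\end{theo*}

The second theorem does not exclude a connected sum with a hyperbolic
summand, nor a manifold that maps onto a hyperbolic one with nonzero
degree. An invariant that detects these is Gromov's \emph{simplicial
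volume} $\|M\|$, the $\ell^1$-seminorm of the fundamental class in real
singular homology~\cite{Gr82}. Comessatti's theorem says precisely that
$\|M\|=0$, and Koll\'ar's theorem gives $\|M\|=0$ outside its exceptions.
The extension of Comessatti's theorem to all dimensions is therefore the
following problem.

\begin{prob*}
Does every orientable real component of a smooth projective uniruled
variety have zero simplicial volume?
\end{prob*}

Toric varieties are a natural place to look for a counterexample. Their
real loci are glued from copies of a simple polytope. They are
\emph{small covers} in the sense of Davis and Januszkiewicz~\cite{DJ91},
and orientable small covers of positive simplicial volume exist in every
dimension $\geq2$~\cite{Ga08}. Orientability is well
understood~\cite{NN05,CC26}, and so is dimension $3$. There, Delaunay
excluded hyperbolic real loci for smooth projective toric
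varieties~\cite{De05}, and decompositions of real loci are described by
Erokhovets~\cite{Er22} and by Chenal and Manzaroli~\cite{CM25}. To our
knowledge, the toric case of the problem was open in every dimension
$\geq4$.

We settle that case, and more generally the case of \emph{toric
fibrations} (Definition~\ref{dffib}). These are families of toric
varieties over an arbitrary base, whose fibers may break up and jump in
dimension over a normal crossing divisor.

\begin{thm}\label{thmain}
Let $X$ be the total space of a toric fibration, for example a smooth
projective toric variety of positive dimension with its standard real
structure. Let $M$ be an orientable real component of $X$. Then a finite
covering of $M$ is obtained by surgeries of codimension at least $3$ from
a product $S^k\times N$, where $k\geq1$ and $N$ is closed. Moreover,
\begin{enumerate}
\item $\|M\|=0$,
\item if $M$ is aspherical, then it is finitely covered by
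$S^1\times N$, and
\item if the fan of the general fiber has no pair of opposite rays, then
$M$ carries a metric of positive scalar curvature.
\end{enumerate}
\end{thm}

The covering and the manifold $N$ need not be connected. The next
statement applies to all real forms of toric and spherical varieties.

\begin{cor}\label{cored}
Let $X$ be a smooth projective real variety of positive dimension such
that a reductive group acts on $X_\C$ with a dense orbit. Then every
orientable real component of $X$ has zero simplicial volume.
\end{cor}

In particular, none of these components maps with nonzero degree to a
closed negatively curved manifold. We do not solve the problem for
general uniruled varieties.

Neither smoothness nor orientability can be dropped.

\begin{thm}\label{thsummand}
Let $P$ be a simple polytope of dimension $n\geq2$ whose facets can be
colored with $n+1$ colors, adjacent facets having different colors. Let
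$M$ be a small cover over $P$. Then $M$ is homeomorphic to the real locus
of a projective toric variety with isolated singularities. It is also a
topological connected summand of the real locus of a smooth projective
toric variety.
\end{thm}

The permutohedron can be colored with $n$ colors. So the theorem applies
to the Tomei manifold, which is orientable and has positive simplicial
volume, since its finite coverings dominate all closed oriented
$n$-manifolds~\cite{Ga08}. The $120$-cell can be colored with $5$ colors,
so the theorem also applies to the orientable hyperbolic $4$-manifolds
of~\cite{MZ21}. A singular toric threefold with hyperbolic real locus was
already constructed in~\cite{De05}.

We prove Theorem~\ref{thsummand} in Section~\ref{sesc}, which is
independent of the rest. In Section~\ref{setf}, we show that orientability
prevents a ray generator of the fan from being the sum of two others.
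In Section~\ref{sesh}, we move all facets of the moment polyhedron inwards
at the same speed. An integrality argument shows that this condition
restricts the changes of combinatorial type that can occur.

In Section~\ref{seco}, we pass to a finite Galois covering of $M$ and turn
the shrinking polyhedron into a smooth manifold bounded by that covering.
Time is a Morse--Bott function on it, of index at least $3$ except
possibly at the maximum, where a family of spheres collapses.
Theorem~\ref{thmain} follows in Section~\ref{sesu}.

The shrinking process is the toric minimal model program of
Reid~\cite{Re83}, in the polyhedral form of~\cite{DHNP13}. The idea of
playing divisors of small discrepancy against orientability is
Koll\'ar's~\cite{Ko99}. The correspondence between flips of polytopes and
surgeries on intersections of quadrics is studied in~\cite{BM06}.

\section{Small covers as connected summands}\label{sesc}

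Let $F_1,\ldots,F_m$ be the facets of a simple $n$-polytope $P$. A small
cover is given by vectors $\lambda_i\in(\Z/2)^n$ such that the facets
through each vertex give a basis. It is the quotient of $P\times(\Z/2)^n$
in which the fiber over $x\in P$ is divided by the span of the $\lambda_i$
with $x\in F_i$.

\begin{proof}[Proof of Theorem~\ref{thsummand}]
Let $q$ be the number of faces of $P$ and $D$ the product of the primes
$\leq q$. Identify the colors with the vectors
$e_1,\ldots,e_n,e_1+\cdots+e_n$, any $n$ of which form a basis of $\Z^n$.
Choose $u_i\in\Z^n$ congruent to $\lambda_i$ modulo $2$ and to the color of
$F_i$ modulo $D/2$.

We construct successively vectors $v_i\equiv u_i\pmod D$, with directions
as close as we wish to the inner normals of the $F_i$, having the
following property. Whenever $S$ indexes at most $n-1$ facets with
nonempty intersection, $(v_j)_{j\in S}$ is part of a basis of $\Z^n$.

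Suppose $v_1,\ldots,v_{i-1}$ are chosen. There are at most $q$ such sets
$S$ with largest element $i$. For each of them, let $\phi_S$ be the
projection of $\Z^n$ onto its quotient by the $v_j$, $j\in S\setminus\{i\}$.
That quotient is free of rank at least $2$. We need $\phi_S(v_i)$ to be
nonzero modulo every prime $p$. For $p\leq q$, the congruences guarantee
this.

Choose $g\in D\Z^n$ with direction close to the normal of $F_i$ and with
all $\phi_S(g)\neq0$. Next choose $u\equiv u_i\pmod D$ such that, for
every $S$, the vectors $\phi_S(u)$ and $\phi_S(g)$ are linearly independent
and are not both divisible by a prime $p>q$. This is possible: only
finitely many primes divide some $\phi_S(g)$, the space $\mathbb F_p^n$
is not a union of $q<p$ proper subspaces, and a congruence class in
$\Z^n$ is Zariski dense.

Put $v_i=u+ag$ with $a\in\Z$. For all but finitely many $p$, the vectors
$\phi_S(u)$ and $\phi_S(g)$ remain independent modulo $p$, and there is no
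condition on $a$. For each remaining $p>q$, each $S$ excludes at most one
residue of $a$ modulo $p$. Hence arbitrarily large values of $a$ are
admissible, and the construction is complete.

Since $P$ is simple, the $v_i$ are the inner normals of a rational polytope
of the same combinatorial type. Its toric variety $X_0$ is smooth outside
the fixed points. The real locus $X_0(\R)$ is the quotient of
$P\times(\Z/2)^n$ in which, over the interior of a face, one divides by the
reduction modulo $2$ of the saturated lattice spanned by the normals to
that face~\cite[Ch.~11, \S5]{GKZ94}. These normals are independent
modulo $2$ and reduce to the $\lambda_i$. So $X_0(\R)$ is homeomorphic to
$M$.

Let $X\to X_0$ be a projective toric resolution that is an isomorphism
outside the fixed points. These finitely many points lie in the interior
of a ball of $M$ with locally flat boundary. Thus $X(\R)$ is obtained
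from $M$ by replacing that ball by another manifold with boundary
$S^{n-1}$.
\end{proof}

\section{Toric fibrations}\label{setf}

Fix integers $r\geq1$ and $s\geq0$, and put $d=r+s$. Let $\Sigma$ be a
smooth fan for the lattice $\Z^d$, with support $\R^r\times\R_{\geq0}^s$,
that is the normal fan of a polyhedron. Let $V$ be its toric variety, with
the standard real structure. The last $s$ coordinate characters define a
projective morphism $\pi\colon V\to\A^s$.

Let $B$ be a smooth projective real variety with line bundles
$L_1,\ldots,L_d$. For $1\leq j\leq s$, let $\delta_j$ be a section of
$L_{r+j}$. Assume that, at every point of $B$, the $\delta_j$ that vanish
have linearly independent differentials. Twisting $V$ by the
$\Gm^d$-torsor of frames of $L_1,\ldots,L_d$ gives a bundle $V_B\to B$ with
fiber $V$, and $\pi$ induces a morphism
$V_B\to L_{r+1}\oplus\cdots\oplus L_d$.

\begin{dfn}\label{dffib}
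Let $X\subset V_B$ be the inverse image of the section
$(\delta_1,\ldots,\delta_s)$. The morphism $X\to B$ is called a
\emph{toric fibration}.
\end{dfn}

If $B$ is a point and $s=0$, then $X$ is an arbitrary smooth projective
toric variety of dimension $r$.

For $b\in B$, put $J_b=\{j\mid\delta_j(b)=0\}$. The cones of $\Sigma$
contained in $\R^r\times\R^{J_b}$ form a fan $\Sigma_b$ in that subspace.
Let $\pi_b\colon V_b\to\A^{J_b}$ be the corresponding toric morphism. Over a
neighborhood $U$ of $b$, the variety $X$ is the fiber product
$U\times_{\A^{J_b}}V_b$, where $U\to\A^{J_b}$ is the smooth morphism given
by the $\delta_j$, $j\in J_b$. Thus $X$ is a smooth projective variety of
dimension $n=\dim B+r$, birational to $B\times\P^r$.

We say that a fan is \emph{sum-free} if none of the primitive generators
of its rays is the sum of two others.

\begin{lem}\label{lesumfree}
The real components of $X$ are the inverse images in $X(\R)$ of the real
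components of $B$. If the one lying over $b\in B(\R)$ is orientable, then
$\Sigma_b$ is sum-free.
\end{lem}

\begin{proof}
Put $e=\dim V_b$. The manifold $V_b(\R)$ is connected, because a maximal
cone gives a dense chart $\R^e$. Suppose it is oriented. The components of
its open orbit $(\R^*)^e$ are indexed by $\epsilon\in(\Z/2)^e$. On each of
them, the orientation differs by a sign $o(\epsilon)$ from that of the form
$d\log z_1\wedge\cdots\wedge d\log z_e$. This form has a simple pole along
the divisor of each ray generator $v$, and the components $\epsilon$ and
$\epsilon+v$ are adjacent along that divisor. Hence
$o(\epsilon+v)=-o(\epsilon)$ for every ray generator $v$
(compare~\cite{NN05}). This forces $\Sigma_b$ to be sum-free.

Now $b$ has arbitrarily small neighborhoods $C\times C'$ in $B(\R)$, where
$C\subset\R^{J_b}$ and $C'$ are open cubes centered at the origin, whose
inverse image is $\pi_b^{-1}(C)\times C'$. The cocharacter
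$(0,\ldots,0,1,\ldots,1)\in\Z^r\times\Z^{J_b}$ defines an action of
$\R_{>0}$ on $V_b(\R)$ that scales $\pi_b$. Elements of $(0,1]$ preserve
$\pi_b^{-1}(C)$, and small elements move any given compact set into it.
So $\pi_b^{-1}(C)$ is connected, and it is orientable only if $V_b(\R)$ is.
Finally, $X(\R)\to B(\R)$ is onto, being proper with dense image. Both
assertions follow.
\end{proof}

\section{Shrinking a polyhedron}\label{sesh}

Let $v_1,\ldots,v_m$ be the primitive ray generators of $\Sigma$, and let
$$
P=\{x\in\R^d\mid\ell_i(x)\geq0\text{ for all }i\},\qquad
\ell_i(x)=\langle x,v_i\rangle+h_i,
$$
be a polyhedron with normal fan $\Sigma$. Put
$$
Q=\{(x,t)\in\R^d\times[0,\infty)\mid\ell_i(x)\geq t\text{ for all }i\}.
$$
The \emph{active set} of $(x,t)\in Q$ is $I=\{i\mid\ell_i(x)=t\}$.

A relation $\sum c_i(v_i,1)=0$ supported on an active set implies
$\sum c_ih_i=0$. Since $\Sigma$ is simplicial, a small change of the $h_i$
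does not alter the normal fan. Avoiding finitely many hyperplanes, we may
therefore assume that \emph{the vectors $(v_i,1)$, $i\in I$, are linearly
independent for every active set $I$}.

Call $(x_0,t_0)\in Q$ \emph{critical} if the vectors $v_i$, $i\in I$, are
linearly dependent. Then $t_0>0$, because $P$ is simple, and these
vectors satisfy only one relation up to scaling. We normalize it as
$$
\sum_{i\in I}c_iv_i=0,\qquad\sum_{i\in I}c_i=1,
$$
and put $I_\pm=\{i\in I\mid\pm c_i>0\}$. For all $(x,t)$ we have
\begin{equation}\label{eqtime}
t=t_0-\sum_{i\in I}c_i\bigl(\ell_i(x)-t\bigr).
\end{equation}
In particular, if $I_-=\emptyset$, then $t_0$ is the maximum of $t$ on $Q$.

A lattice vector $w$ in the support of $\Sigma$ is a nonnegative integral
combination of the generators of a cone of $\Sigma$. Let $\hgt(w)$ be the
sum of the coefficients. If $\hgt(w)<2$, then $w$ is either zero or a ray
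generator.

\begin{lem}\label{leheight}
Let $(x_0,t_0)\in Q$, with $t_0>0$ and active set $I$. If
$w=\sum_{i\in I}\beta_iv_i$ is a lattice vector and all $\beta_i\geq0$, then
$\hgt(w)\leq\sum\beta_i$.
\end{lem}

\begin{proof}
The support of $\Sigma$ is convex, so $w$ lies in a maximal cone. Write
$w=\sum\alpha_jv_j$ in terms of the generators of that cone, and let $p$ be
the corresponding vertex of $P$. Then
$$
t_0\hgt(w)\leq\sum_j\alpha_j\ell_j(x_0)=\langle x_0-p,w\rangle
=\sum_{i\in I}\beta_i\bigl(t_0-\ell_i(p)\bigr)\leq t_0\sum_{i\in I}\beta_i .
$$
Divide by $t_0$.
\end{proof}

\begin{lem}\label{leindex}
Suppose that $|I_+|\leq2$ at a critical point. Then $I_+$ has exactly two
elements $i$ and $j$, and
\begin{enumerate}
\item either $v_i+v_j$ is a ray generator of $\Sigma$,
\item or $v_i+v_j=0$ and $I_-=\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
The set $I_+$ is nonempty because the $c_l$ add up to $1$. If $I_+=\{i\}$,
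then $v_i=\sum_{l\in I_-}(|c_l|/c_i)v_l$, and the coefficients add up to
$1-1/c_i<1$. This contradicts Lemma~\ref{leheight}.

So $I_+=\{i,j\}$, say with $c_i\geq c_j$. Then
$$
v_i+v_j=\frac{c_i-c_j}{c_i}\,v_j+\sum_{l\in I_-}\frac{|c_l|}{c_i}\,v_l .
$$
The coefficients are nonnegative. Since $\sum_{l\in I_-}|c_l|=c_i+c_j-1$,
they add up to $2-1/c_i$. By Lemma~\ref{leheight}, $\hgt(v_i+v_j)<2$. Thus
$v_i+v_j$ is a ray generator or zero. In the latter case, uniqueness of
the relation gives $I_-=\emptyset$.
\end{proof}

\section{Making a finite covering bound}\label{seco}

Let $\Gamma=\{\pm1\}^m$. The vectors $v_i$ define a surjection
$\Gamma\to\{\pm1\}^d$, with kernel $\Gamma_0$. The group $\Gamma$ acts by
changing the signs of the $y_i$ on
$$
Z_P=\{(x,y)\in\R^d\times\R^m\mid y_i^2=\ell_i(x)\text{ for all }i\}.
$$
The following description of $V(\R)$ is standard. We recall the proof
since $P$ may be unbounded.

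\begin{lem}\label{lecox}
The group $\Gamma_0$ acts freely on $Z_P$. Taking $y$ as Cox coordinates
gives a diffeomorphism $Z_P/\Gamma_0\to V(\R)$.
\end{lem}

\begin{proof}
Let $\mathfrak g=\{a\in\R^m\mid\sum a_iv_i=0\}$. Let $\Omega$ be the set of
$z\in\R^m$ for which the $v_i$ with $z_i=0$ are the generators of a cone of
$\Sigma$. Cox's construction presents $V(\R)$ as the free quotient of
$\Omega$ by $\Gamma_0\times\exp(\mathfrak g)$. The coordinate $y$ embeds
$Z_P$ in $\Omega$.

For $z\in\Omega$, the point $(e^{a_i}z_i)_i$ lies in $Z_P$ exactly when $a$
is a critical point of the function
$\sum_i\bigl(\tfrac12z_i^2e^{2a_i}-h_ia_i\bigr)$ on $\mathfrak g$. Choose a
vertex $p$ of $P$ such that $\ell_i(p)=0$ whenever $z_i=0$. Replacing $h_i$
by $\ell_i(p)$ does not change the function, and the $a_i$ with
$\ell_i(p)>0$ are coordinates on $\mathfrak g$. So the function is proper
and bounded below, with positive definite Hessian. Each
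$\exp(\mathfrak g)$-orbit therefore meets $Z_P$ once, transversally.
\end{proof}

Let $M$ be a real component of $X$, lying over the real component $B_0$ of
$B$. Choose metrics on the real line bundles $L_1(\R),\ldots,L_d(\R)$. The
frames of unit vectors form a covering $\tilde B\to B_0$ with group
$\{\pm1\}^d$. On $\tilde B$, the sections $\delta_j$ become functions
$\sigma_j$.

Let $\nu_{ij}\geq0$ be the $(r+j)$-th coordinate of $v_i$. In Cox
coordinates, the $j$-th component of $\pi$ is the monomial
$\mu_j(y)=\prod_iy_i^{\nu_{ij}}$. Define
$$
W=\bigl\{(b,x,t,y)\in\tilde B\times Q\times\R^m\bigm|
y_i^2=\ell_i(x)-t,\ \ \mu_j(y)=\sigma_j(b)\ \text{ for all }i,j\bigr\},
$$
and let $Z\subset W$ be the level $t=0$. The group $\Gamma$ acts on $y$ and
on $\tilde B$, hence on $W$, preserving $t$. By Lemma~\ref{lecox}, it acts
freely on $Z$, and $Z/\Gamma=M$.

\begin{lem}\label{lemorse}
The space $W$ is a compact manifold of dimension $n+1$ with boundary $Z$,
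and $t$ is a Morse--Bott function on it. Its critical points are the
points lying over critical points of $Q$. Near such a point, the $y_i$,
$i\in I$, are part of a system of local coordinates, and on all of $W$
\begin{equation}\label{eqmorse}
t=t_0-\sum_{i\in I}c_iy_i^2.
\end{equation}
\end{lem}

\begin{proof}
The recession cone of $P$ is $\{0\}\times\R^s_{\geq0}$. So the first $r$
coordinates of $x$ are bounded on $W$, and the others are bounded below.
Since $r\geq1$, some $v_i$ lies in $\R^r\times\{0\}$, and the inequality
$t\leq\ell_i(x)$ bounds $t$. If $x_{r+j}\to\infty$, then
$|y_i|\to\infty$ for every $i$ with $\nu_{ij}>0$, so that
$|\mu_j(y)|\to\infty$. This is impossible because $\sigma_j$ is bounded.
Hence $W$ is compact.

Fix a point of $W$, with active set $I$. Let $J$ be the set of $j$ such
that $\sigma_j(b)\neq0$. Equivalently, $j\in J$ if and only if
$\nu_{ij}=0$ for all $i\in I$. The affine functions $\ell_i(x)-t$, $i\in I$,
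are independent and do not involve the variables $x_{r+j}$, $j\in J$.
Complete them to an affine coordinate system on $\R^{d+1}$ by adding those
variables, together with affine functions $u_1,u_2,\ldots$ not involving
them. If $(x,t)$ is not critical, we may take $u_1=t$.

The equations $y_i^2=\ell_i(x)-t$ then define, near our point, a manifold
with local coordinates
$$
y_i\ (i\in I),\qquad x_{r+j}\ (j\in J),\qquad u_1,u_2,\ldots,
$$
and local coordinates on $\tilde B$. We may include the $\sigma_j$,
$j\notin J$, among the latter.

We solve the remaining equations $\mu_j=\sigma_j$ for the coordinates
$\sigma_j$ $(j\notin J)$ and $x_{r+j}$ $(j\in J)$. If $j\notin J$, then
$\mu_j$ is divisible by some $y_i$ with $i\in I$. Its derivatives with
respect to the $x_{r+l}$, $l\in J$, therefore vanish at our point. For
$j,l\in J$, we have
$$
\frac{\partial\log|\mu_j|}{\partial x_{r+l}}
=\sum_{i\notin I}\frac{\nu_{ij}\nu_{il}}{2y_i^2}.
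$$
This matrix is positive definite. Indeed, the vectors $(\nu_{ij})_i$,
$j\in J$, vanish on $I$, and they are independent because the $v_i$ span
$\R^d$. The Jacobian matrix is thus block triangular and invertible.

It follows that $W$ is a manifold of dimension $\dim B+d+1-s=n+1$, on which
the $y_i$, $i\in I$, and $u_1,u_2,\ldots$ are part of a system of local
coordinates. Over a noncritical point of $Q$, in particular along $Z$, the
function $t$ is one of these coordinates. Over a critical point,
\eqref{eqtime} gives~\eqref{eqmorse}.
\end{proof}

\begin{thm}\label{thcobordism}
Assume that $M$ is orientable. Let $\tau$ be the maximum of $t$ on $W$,
and put $N=t^{-1}(\tau)$.
\begin{enumerate}
\item At every critical point with $t<\tau$, the Hessian of $t$ has at
least three negative eigenvalues and at least one positive eigenvalue.
\item For small $\varepsilon>0$, the level $t=\tau-\varepsilon$ is
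$\Gamma$-equivariantly diffeomorphic to $S^k\times N$, with $k\geq1$. The
action on the product is diagonal, and orthogonal on $S^k$.
\item If $k=1$, the fan of the general fiber has two opposite rays.
\end{enumerate}
\end{thm}

\begin{proof}
By~\eqref{eqmorse}, the Hessian at a critical point $(b,x,t,y)$ has $|I_+|$
negative and $|I_-|$ positive eigenvalues. We also write $b$ for the image
of this point in $B_0$. As seen in the preceding proof, the $v_i$ with
$i\in I$ lie in $\R^r\times\R^{J_b}$. If the sum of two of them were a ray
generator of $\Sigma$, it would be one of $\Sigma_b$, contrary to
Lemma~\ref{lesumfree}. So case~(1) of Lemma~\ref{leindex} does not occur.

If $t<\tau$, then $I_-\neq\emptyset$ by~\eqref{eqmorse}, and
Lemma~\ref{leindex} gives $|I_+|\geq3$. This proves~(1).

A point of $N$ is critical with $I_-=\emptyset$. Choose one, let $A$ be its
set $I_+$, and put $k=|A|-1$. By Lemma~\ref{leindex}, $k\geq1$, and $k=1$
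only if two of the $v_i$ are opposite. Opposite rays of $\Sigma$ lie in
$\R^r\times\{0\}$, which proves~(3).

We have $t=\tau-\sum_{i\in A}c_iy_i^2$ on $W$, with all $c_i>0$. Hence $N$
is the zero set of the equivariant map
$(y_i)_{i\in A}\colon W\to\R^{k+1}$. At each point of $N$ the active set
contains $A$, so this map is a submersion along $N$ by
Lemma~\ref{lemorse}. It is proper. Radial transport for an invariant
connection trivializes it equivariantly near the origin. The level
$t=\tau-\varepsilon$ is the inverse image of the ellipsoid
$\sum c_iy_i^2=\varepsilon$, and (2) follows.
\end{proof}

\section{Surgery and simplicial volume}\label{sesu}

We need three known results.
\begin{itemize}
\item For a closed connected oriented manifold, the image of the
fundamental class in the homology of the fundamental group has seminorm
equal to the simplicial volume. The simplicial volume is multiplicative
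under finite coverings~\cite{Gr82}.
\item A closed connected oriented manifold with a nontrivial smooth circle
action has zero simplicial volume~\cite{Ya82}.
\item For a finite group action on a closed manifold, the existence of an
invariant metric of positive scalar curvature is preserved by equivariant
surgeries of codimension at least $3$~\cite{BB83,Ha08}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thmain}]
By Theorem~\ref{thcobordism}, $W_0=\{t\leq\tau-\varepsilon\}$ is a cobordism
from the finite covering $Z$ of $M$ to $S^k\times N$. Perturb $t$ near its
critical set to a $\Gamma$-invariant Morse function on
$W_0$~\cite{Wa69}. If the perturbation is $C^2$-small, all its indices lie
between $3$ and $n$. When one descends through a critical point of index
$\lambda$, the level changes by a surgery of codimension $\lambda$. So $Z$
is obtained from $S^k\times N$ by equivariant surgeries of codimension at
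least $3$.

Up to homotopy, $W_0$ is obtained from $Z$ by attaching cells of dimension
at least $3$. Therefore $W_0$ is orientable. Moreover, let $c\colon Z\to K$
be the map to the disjoint union of the classifying spaces of the
fundamental groups of the components of $Z$. Then $c$ extends over $W_0$,
and for suitable orientations
$$
c_*[Z]=c_*[S^k\times N]\quad\text{in }H_n(K;\R).
$$
The right-hand side has seminorm zero, because $S^k$ has a self-map of
degree $2$. Thus $\|Z\|=0$, and so $\|M\|=0$. This proves~(1).

Suppose that $t$ has a critical value smaller than $\tau$. Let $t_0$ be the
least one, and choose a critical point at that level. For small
$\eta>0$, the level $t=t_0-\eta$ is diffeomorphic to $Z$.
By~\eqref{eqmorse}, the map $(y_i)_{i\in I_+}$ sends this level into
$\R^{I_+}\setminus\{0\}$. Varying only the local coordinates $y_i$,
$i\in I_+$, we find in this level a sphere of dimension $|I_+|-1\geq2$ on
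which the map is a homotopy equivalence. That sphere is not
null-homotopic, so $M$ is not aspherical. Consequently, if $M$ is
aspherical, then $Z$ is diffeomorphic to $S^k\times N$, and $k=1$. This
proves~(2).

If the fan of the general fiber has no opposite rays, then $k\geq2$. The
product of a small round metric on $S^k$ with an invariant metric on $N$
is invariant and has positive scalar curvature. By equivariant surgery,
$Z$ has such a metric as well, and it descends to $M=Z/\Gamma$. This
proves~(3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cored}]
Let $M$ be an orientable real component of $X$. It is Zariski dense in
$X$. Since $X_\C$ is unirational, the identity component of the
automorphism group of $X$ is a real linear algebraic group. Let $L$ be a
Levi subgroup of it, defined over $\R$. Over $\C$, every connected
reductive subgroup is conjugate to a subgroup of $L_\C$~\cite{Mo56}. So $L$
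acts faithfully on $X$ with a geometrically dense orbit, and that orbit has
a real point.

If $L$ is a split torus, then $X$ is a toric variety with its standard
real structure, and Theorem~\ref{thmain} applies. Otherwise $L(\R)$ contains
a circle. The circle preserves $M$, and acts nontrivially on it because
$M$ is Zariski dense. Again $\|M\|=0$.
\end{proof}

\end{document}
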